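\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{Optimal compression of approximate inner products\\
by greedy correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Klartag determined, up to a constant factor, how many bits are
needed to store the squared distances and inner products of $n$ points in
the unit ball of $\RR^k$ with additive error $\eps$, for all $k\le n$ and
$n^{-0.49}\le\eps\le 0.1$. We give a short proof of their theorem that uses
no probability and no dimension reduction. The upper bound comes from a
greedy correction of one matrix, and the lower bound from comparing the
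volume of a cube with that of a product of cross-polytopes. The same proof
works down to $\eps=1/\sqrt n$, a range which previously required Gaussian
correlation inequalities and Jain's sharp form of the
Johnson--Lindenstrauss Lemma. A similar greedy argument gives a short proof
of the bipartite dimension reduction theorem of Alon and Klartag, with
vectors of bounded norm.
\end{abstract}

\section{Introduction}

Many algorithms for high dimensional data consult only the distances and
inner products between the data points, and tolerate small errors in them.
How much memory does such an algorithm need? For $n$ points in the unit
ball and error $\eps$, one can project to dimension $O(\eps^{-2}\log n)$ by
the Johnson--Lindenstrauss Lemma \cite{JL} and then round to an $\eps$-net.
This may waste a factor of $\log(1/\eps)$. Alon and Klartag \cite{AK} found
the correct order of magnitude in every dimension. The purpose of this note
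is to derive their result from a few lines of linear algebra and counting.

\subsection{Our contribution}

Write $|x|$ for the Euclidean norm and $B^k$ for the unit ball of $\RR^k$.
An {\em $\eps$-distance sketch} of $x_1,\ldots,x_n\in B^k$ is a string of
bits from which a decoder, knowing only $n,k,\eps$, can estimate all the
numbers $|x_i-x_j|^2$ and $\langle x_i,x_j\rangle$ to within $\eps$. Let
$f(n,k,\eps)$ be the least length that suffices for all configurations.

\begin{theo}[{\cite[Theorem 1.1]{AK}}]
\label{tmain}
Let $1\le k\le n$ and $n^{-0.49}\le\eps\le 0.1$.
\begin{itemize}
\item If $k\ge \frac{\log n}{\eps^2}$, then
$f(n,k,\eps)=\Theta\big(\frac{n\log n}{\eps^2}\big)$.
\item If $\log n\le k\le\frac{\log n}{\eps^2}$, then
$f(n,k,\eps)=\Theta\big(nk\log(2+\frac{\log n}{\eps^2k})\big)$.
\item If $k\le\log n$, then
$f(n,k,\eps)=\Theta\big(nk\log(1/\eps)\big)$.
\end{itemize}
\end{theo}

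Our proof is deterministic and self-contained. With no extra work it
determines $f$ for all $1/\sqrt n\le\eps\le0.1$; see Theorem \ref{tall}.

We also give a short proof of the second main result of
\cite[Theorem 1.2]{AK}. The bounds on the norms in the statement below were
conjectured, with unspecified constants, in \cite[Conjecture 2.4]{AK}. That
conjecture was first proved by Jain \cite{Ja}.

\begin{theo}
\label{tbip}
Let $a_1,\ldots,a_n,b_1,\ldots,b_n\in B^n$, let $0<\eps<1$, and put
$d=\lfloor C\eps^{-2}\log(2+\eps^2n)\rfloor$, where $C$ is a sufficiently
large absolute constant. Then there are $x_i,y_j\in\RR^d$ with $|x_i|\le4$,
$|y_j|\le2$ and
$$
|\langle x_i,y_j\rangle-\langle a_i,b_j\rangle|\le\eps
\qquad (1\le i,j\le n).
$$
\end{theo}

\subsection{Related work}

The first case of Theorem \ref{tmain} can be assembled from the work of
Kushilevitz, Ostrovsky and Rabani \cite{KOR} and of Larsen and Nelson
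\cite{LN}. For the full theorem, \cite{AK} gives two proofs of the upper
bound, one by a volume argument and one by randomized rounding. Both rely
on the Johnson--Lindenstrauss Lemma and on a further concentration
inequality. The lower bound there uses random test vectors, an
anti-concentration estimate in the ball and a union bound over a net, with
a separate argument for small $k$.

For $\eps$ as small as $2/\sqrt n$, the upper bound of
\cite[Theorem 2.2]{AK} uses the Khatri--\v Sid\'ak and Harg\'e
inequalities, and leaves a gap when $k$ is large. Jain \cite{Ja} closed the
gap by proving the sharp dimension bound in the Johnson--Lindenstrauss
Lemma, by means of a matrix-valued Brownian motion. The proof of the
bipartite theorem in \cite{AK} rests on the low $M^*$-estimate, Gaussian
isoperimetry and the Khatri--\v Sid\'ak inequality. Thus the orders of
magnitude in this note are known, and our contribution is the proofs.

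\subsection{Techniques}

For the upper bound, the encoder sends a rough copy of the points and then
corrects the decoder's wrong answers one at a time. Each correction lowers
a potential by $\Omega(\eps^2)$, so there are few of them. The corrections
commute, so their order need not be sent. Encoding an object by the
mistakes of a learner is a familiar idea \cite{FW}, and the model for the
analysis is the perceptron \cite{No}. Our potential is the log-determinant
divergence, which was combined with rank-one updates in metric learning by
Davis et al.\ \cite{DKJSD}. The closest precedent we know is due to
Christiano \cite{Ch}, who used $\log\det(I+G)$ to predict the entries of a
Gram matrix $G$ online with optimal regret. Chen and Zhang \cite{CZ} apply
the same function to Gram matrices in a problem on random graphs.

For the lower bound we follow \cite{LN,AK} in fixing some of the points as
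test vectors and letting the others vary. Our test vectors are explicit:
they are sign vectors supported on short blocks of coordinates. Block
constructions of this type are classical in Banach space theory; see
\cite{FJ}.

For Theorem \ref{tbip} we project all short sums of the vectors $\pm b_j$
with constant distortion, and then run the perceptron. The use of such sums
goes back to Maurey. Bangachev, Bresler, Kogan and Polyanskiy \cite{BBKP}
combine them with the Johnson--Lindenstrauss Lemma to preserve margins.
Without the norm bounds, the theorem also follows by duality from the
estimate of Carl and Pajor \cite{CP} for Gelfand numbers.

\section{Formal statement of the results}

Logarithms are natural, and all implied constants are absolute. Put
$$
L=\log(2+\eps^2n),\qquad t=L/\eps^2 .
$$
We prove Theorem \ref{tmain} in the following more general form.

\begin{theo}
\label{tall}
If $1\le k\le n$ and $1/\sqrt n\le\eps\le0.1$, then
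\begin{equation}
\label{eall}
f(n,k,\eps)=\Theta\left(nk\log\Big(1+\frac{\min(k,L)}{\eps^2k}\Big)\right).
\end{equation}
The lower bound holds even if only the squared distances are to be
estimated.
\end{theo}

The right-hand side of (\ref{eall}) has order $nt$ for $k\ge t$, order
$nk\log(2+t/k)$ for $L\le k\le t$, and order $nk\log(1/\eps)$ for $k\le L$.
When $n^{-0.49}\le\eps\le0.1$ we have $0.02\log n\le L\le\log n$. Since
$\log(1+50u)\le50\log(1+u)$ for $u\ge0$, we may then replace $L$ by
$\log n$ in (\ref{eall}), and the three ranges become those of
Theorem \ref{tmain}.

We use one counting fact. For positive integers $p$ and $s$,
\begin{equation}
\label{ecount}
\#\{m\in\ZZ^p:\|m\|_1\le s\}\le\binom{2p+s}{s}
\le\min\left\{\Big(e+\frac{2ep}{s}\Big)^{s},\
\Big(e+\frac{es}{2p}\Big)^{2p}\right\}.
\end{equation}
Indeed, the positive and negative parts of $m$ form a list of $2p$
non-negative integers with sum at most $s$, and $\binom Nj\le(eN/j)^j$.

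Sections 3 and 4 prove the two halves of Theorem \ref{tall}. Its hypotheses
are assumed throughout these two sections; in particular $\eps^2n\ge1$ and
$L>1$. Section 5 proves Theorem \ref{tbip}.

\section{The upper bound}

In the following lemma, the matrix $A$ is known only to the encoder, and
$K^{-1}$ is the decoder's guess for it.

\begin{lemma}
\label{lgreedy}
Let $A$ and $K_0$ be positive definite $r\times r$ matrices of determinant
$1$, and let $V\subset\RR^r$ be a finite set with $v^TAv\le6$ for all
$v\in V$. Then there is $m\in\ZZ^V$ with
$\|m\|_1\le200(\tr(AK_0)-r)/\eps^2$ such that
$$
K=K_0+\frac{\eps}{100}\sum_{v\in V}m_v\,vv^T
$$
is positive definite and $|v^TK^{-1}v-v^TAv|\le\eps$ for all $v\in V$.
\end{lemma}

\begin{proof}
For positive definite $K$ define
$$
\Psi(K)=\tr(AK)-\log\det K .
$$
The eigenvalues $\lambda_i$ of $AK$ are positive and their product is
$\det K$, so $\Psi(K)=\sum_i(\lambda_i-\log\lambda_i)\ge r$.

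Start with $K=K_0$, where $\Psi(K_0)=\tr(AK_0)$, and put $\eta=\eps/100$.
Suppose that for some $v\in V$ the numbers $a=v^TAv$ and $b=v^TK^{-1}v$
differ by more than $\eps$. Let $\tau=\pm\eta$ have the sign of $b-a$, and
replace $K$ by $K'=K+\tau vv^T$. The number $u=\tau a+\eta\eps$ satisfies
$$
\tau b>u,\qquad |u|\le7\eta<1/2 .
$$
The eigenvalues of $K^{-1/2}K'K^{-1/2}$ are $1,\ldots,1,1+\tau b$. Hence
$K'$ is positive definite and $\det K'=(1+\tau b)\det K$. As
$\log(1+u)\ge u-u^2$ for $|u|\le1/2$,
$$
\Psi(K')-\Psi(K)=\tau a-\log(1+\tau b)\le\tau a-u+u^2
\le-\eta\eps+49\eta^2<-\frac{\eps^2}{200}.
$$
The process therefore stops within $200(\tr(AK_0)-r)/\eps^2$ steps. Take
$m_v$ to be the sum of the signs used with $v$.
\end{proof}

\begin{lemma}
\label{lcorrect}
Let $\eps\le\delta\le1$ and $x_1,\ldots,x_n\in B^k$. If the decoder knows
vectors $y_i\in\RR^k$ with $|x_i-y_i|\le\delta$ for all $i$, then
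$O(n\delta^2t\log(5/\delta))$ further bits suffice for an $\eps$-distance
sketch.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the $k\times n$ matrices with columns $x_i$ and $y_i$.
Put
$$
T_X=\begin{pmatrix}I_k&X\\0&I_n\end{pmatrix},\qquad
A=T_X^TT_X,\qquad K_0=(T_Y^TT_Y)^{-1}.
$$
Both $A$ and $K_0$ are positive definite of order $r=k+n$ and have
determinant $1$. Since $T_XT_Y^{-1}=T_{X-Y}$,
$$
\tr(AK_0)=\tr(T_{X-Y}^TT_{X-Y})=r+\sum_i|x_i-y_i|^2\le r+n\delta^2 .
$$
Let $e_1,\ldots,e_n$ be the last $n$ standard basis vectors of $\RR^r$, and
let $V$ consist of the $n^2$ vectors $e_i$ and $e_i\pm e_j$ $(i<j)$. The
corresponding values of $v^TAv=|T_Xv|^2$ are
$$
1+|x_i|^2\qquad\text{and}\qquad 2+|x_i\pm x_j|^2,
$$
and they are at most $6$. The encoder sends the vector $m$ given by
Lemma \ref{lgreedy}. From $Y$ and $m$ the decoder computes $K$, and so
learns all the numbers $|x_i|^2$ and $|x_i\pm x_j|^2$ to within $\eps$.
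This suffices, because $4\langle x_i,x_j\rangle=|x_i+x_j|^2-|x_i-x_j|^2$.

We have $\|m\|_1\le s=\lceil200n\delta^2/\eps^2\rceil$. By (\ref{ecount}),
the logarithm of the number of possible $m$ is at most
$$
s\log\Big(e+\frac{2en^2}{s}\Big)
\le s\log\frac{e(2+\eps^2n)}{\delta^2}
\le2sL\log(5/\delta)=O(n\delta^2t\log(5/\delta)). \qedhere
$$
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{tall}]
If $k\ge t$, apply Lemma \ref{lcorrect} with $\delta=1$ and all $y_i=0$.
This takes $O(nt)$ bits.

For smaller $k$, obtain $y_i$ by rounding each coordinate of $x_i$ towards
zero to a multiple of $\delta/\sqrt k$, where $0<\delta\le1$ is chosen
below. Then $|y_i|\le1$ and $|x_i-y_i|\le\delta$. The integer vector
$\sqrt k\,y_i/\delta$ has $\ell_1$-norm at most $k/\delta$, so by
(\ref{ecount}) it has at most $(5/\delta)^{2k}$ possible values. Sending
all the $y_i$ thus takes $O(nk\log(5/\delta))$ bits.

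If $L\le k\le t$, choose $\delta=\sqrt{k/t}\in[\eps,1]$ and apply
Lemma \ref{lcorrect}. As $\delta^2t=k$, the total is
$O(nk\log(5/\delta))=O(nk\log(2+t/k))$ bits.

If $k\le L$, choose $\delta=\eps/8$. No correction is needed, since
$|x_i\pm x_j|^2$ and $|y_i\pm y_j|^2$ differ by at most
$4\cdot2\delta=\eps$ for all $i,j$. The total is $O(nk\log(1/\eps))$ bits.
\end{proof}

\section{The lower bound}

\begin{lemma}
\label{llower}
If $q$ and $\ell$ are positive integers with $q\ell\le k$ and
$q2^\ell\le n/2$, then
$$
f(n,k,\eps)\ge\frac n2\,q\ell\,\log\frac1{e\eps\sqrt q}.
$$
\end{lemma}

\begin{proof}
We may assume that $e\eps\sqrt q<1$. Put $d=q\ell$, work in
$\RR^d\subseteq\RR^k$, and split the coordinates into $q$ blocks of size
$\ell$. Let $R$ be the set of the $q2^\ell$ unit vectors whose entries are
$\pm1/\sqrt\ell$ on one block and $0$ elsewhere. The body
$$
P=\{z\in\RR^d:\ |\langle a,z\rangle|\le\eps\ \text{ for all }a\in R\}
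$$
is the product of $q$ copies of the $\ell_1$-ball of radius $\eps\sqrt\ell$
in $\RR^\ell$. Compare it with the cube
$Q=[-1/\sqrt d,1/\sqrt d]^d\subseteq B^d$. Since $\ell!\ge(\ell/e)^\ell$,
$$
\frac{\Vol P}{\Vol Q}
=\left(\frac{(2\eps\sqrt\ell)^\ell}{\ell!}\right)^q
\left(\frac{\sqrt d}2\right)^d\le(e\eps\sqrt q)^d .
$$

Consider the configurations that consist of $R$, in a fixed order, followed
by arbitrary points $x_1,\ldots,x_h\in Q$, where $h=n-|R|\ge n/2$. If two
of them, given by $(x_i)$ and $(x_i')$, have the same sketch, then their
corresponding squared distances differ by at most $2\eps$. As $R=-R$ and
$4\langle a,x\rangle=|x+a|^2-|x-a|^2$, it follows that $x_i-x_i'\in P$ for
every $i$. Hence $Q^h$ is covered by $2^{f(n,k,\eps)}$ translates of $P^h$,
and so $2^{f(n,k,\eps)}\ge(e\eps\sqrt q)^{-dh}$.
\end{proof}

The configurations with a repeated point form a null set in $Q^h$, so the
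lemma remains true if the $n$ points are required to be distinct.

\begin{proof}[Proof of the lower bound in Theorem \ref{tall}]
Take
$$
\ell=\min(k,\lceil L\rceil),\qquad
q=\left\lfloor\min\Big(\frac k\ell,\ \frac1{100\eps^2}\Big)\right\rfloor
\ge1 .
$$
Then $q\ell\le k$ and $2^\ell\le2e^L\le6\eps^2n$, so $q2^\ell\le n/2$. The
number $w=1/(\eps^2q)$ is at least $100$, and therefore
$\frac12\log w-1\ge\frac14\log(1+w)$. Lemma \ref{llower} gives
$$
f(n,k,\eps)\ge\frac n8\,q\ell\,\log\Big(1+\frac1{\eps^2q}\Big).
$$
If $q=\lfloor k/\ell\rfloor$, then $k/2\le q\ell\le k$, and this is at least
$\frac1{16}nk\log(1+\frac{\ell}{\eps^2k})$. Otherwise $q\ge1/(200\eps^2)$,
and it is at least
$\frac{n\ell}{1600\eps^2}\ge\frac1{1600}nk\log(1+\frac{\ell}{\eps^2k})$.
Since $\ell\ge\min(k,L)$, this completes the proof of Theorem \ref{tall},
and with it that of Theorem \ref{tmain}.
\end{proof}

\section{Bipartite dimension reduction}

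Here we use the Johnson--Lindenstrauss Lemma \cite{JL}, but only with
constant distortion. In its standard Gaussian form it states that there is
an absolute constant $C_0$ with the following property. If $Z\subset\RR^n$
is finite and $d\ge C_0\log(2|Z|)$, then a $d\times n$ matrix $\Phi$ with
independent $N(0,1/d)$ entries satisfies, with probability at least $1/2$,
\begin{equation}
\label{ejl}
|z|/2\le|\Phi z|\le2|z|\qquad\text{for all }z\in Z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{tbip}]
Put $s=\lceil16/\eps^2\rceil$ and
$$
Z=\Big\{\sum_jm_jb_j:\ m\in\ZZ^n,\ \|m\|_1\le s\Big\}.
$$
By (\ref{ecount}), $\log|Z|\le s(1+L)=O(t)$. So for large $C$ there is a
linear map $\Phi:\RR^n\to\RR^d$ satisfying (\ref{ejl}). Set $y_j=\Phi b_j$,
and note that $|y_j|\le2$.

Fix $i$ and define $F(z)=2\langle a_i,z\rangle-|\Phi z|^2$. Start with
$z=0$. As long as there is a $j$ for which
$\Delta=\langle a_i,b_j\rangle-\langle\Phi z,y_j\rangle$ has absolute value
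greater than $\eps$, add $\tau b_j$ to $z$, where $\tau=\pm\eps/4$ has the
sign of $\Delta$. Such a step increases $F$ by
$$
2\tau\Delta-\tau^2|y_j|^2>\eps^2/2-\eps^2/4=\eps^2/4 .
$$
On the other hand, after at most $s$ steps we have $z\in\frac\eps4Z$, so
(\ref{ejl}) gives
$$
F(z)\le2|z|-|\Phi z|^2\le4|\Phi z|-|\Phi z|^2\le4 .
$$
As $F(0)=0$ and $s\eps^2/4\ge4$, the process stops in fewer than $s$ steps.
Let $x_i=\Phi z$ for the final $z$. The stopping rule is the required
estimate, and $0\le F(z)\le4|x_i|-|x_i|^2$ shows that $|x_i|\le4$.
\end{proof}

This is a randomized polynomial time algorithm, since the set $Z$ is never
listed. If $d\ge n$ the original vectors will do, and otherwise $s=O(n)$.

\section{Concluding remarks}

\begin{itemize}
\item
The quantity $\Psi(K)-r$ is twice the relative entropy of the Gaussian law
$N(0,A)$ with respect to $N(0,K^{-1})$. This explains the constants in
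Lemma \ref{lcorrect}: the decoder starts at relative entropy
$O(n\delta^2)$ from the truth, and each correction removes
$\Omega(\eps^2)$ of it.

\item
The case $Y=0$ of that lemma has a simple meaning. If $G$ is the Gram
matrix of $n$ vectors of norm at most $1$, then $I+G$ is within $\eps$, in
every entry, of the inverse of a positive definite matrix with
$O(n/\eps^2)$ nonzero entries. The sketch is this sparse matrix.

\item
Our sketch is computed and decoded deterministically with polynomially many
arithmetic operations, but it is a single string for the whole
configuration. A separate result, \cite[Theorem 4.1]{AK}, gives each point
its own label and answers a query quickly from two labels. We do not
reprove that algorithmic statement, and it would be interesting to obtain
such labels by a greedy argument.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AK}
N. Alon and B. Klartag, Optimal compression of approximate inner products
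and dimension reduction, Proc. 58th IEEE FOCS (2017), 639--650;
arXiv:1610.00239.

\bibitem{BBKP}
K. Bangachev, G. Bresler, J. Kogan and Y. Polyanskiy, Is dimensionality a
barrier for retrieval models?, arXiv:2605.23556 (2026).

\bibitem{CP}
B. Carl and A. Pajor, Gelfand numbers of operators with values in a Hilbert
space, Invent. Math. 94 (1988), 479--504.

\bibitem{CZ}
Z. Chen and X.-D. Zhang, The order of the inertia bound for random graphs,
arXiv:2611.27000 (2026).

\bibitem{Ch}
P. Christiano, Online local learning via semidefinite programming, Proc.
46th ACM STOC (2014); arXiv:1403.5287.

\bibitem{DKJSD}
J. V. Davis, B. Kulis, P. Jain, S. Sra and I. S. Dhillon,
Information-theoretic metric learning, Proc. 24th ICML (2007), 209--216.

\bibitem{FJ}
T. Figiel and W. B. Johnson, Large subspaces of $\ell_\infty^n$ and
estimates of the Gordon--Lewis constant, Israel J. Math. 37 (1980),
92--112.

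\bibitem{FW}
S. Floyd and M. Warmuth, Sample compression, learnability, and the
Vapnik--Chervonenkis dimension, Machine Learning 21 (1995), 269--304.

\bibitem{Ja}
V. Jain, The sharp dimension bound in the Johnson--Lindenstrauss lemma,
arXiv:2608.13782 (2026).

\bibitem{JL}
W. B. Johnson and J. Lindenstrauss, Extensions of Lipschitz mappings into a
Hilbert space, Contemp. Math. 26 (1984), 189--206.

\bibitem{KOR}
E. Kushilevitz, R. Ostrovsky and Y. Rabani, Efficient search for
approximate nearest neighbor in high dimensional spaces, SIAM J. Comput. 30
(2000), 457--474.

\bibitem{LN}
K. G. Larsen and J. Nelson, Optimality of the Johnson--Lindenstrauss lemma,
Proc. 58th IEEE FOCS (2017), 633--638.

\bibitem{No}
A. B. J. Novikoff, On convergence proofs on perceptrons, Proc. Symposium on
the Mathematical Theory of Automata 12 (1962), 615--622.

\end{thebibliography}

\end{document}
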